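# Monotone interacting urns converge: a Hill–Lane–Sudderth theorem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite system of interacting urns converges almost surely whenever its urn function is monotone and uniformly irreducible. The urn function may be discontinuous. We assume no gradient structure and nothing about the set of equilibria. The limit is almost surely stable from at least one side, and for $C^1$ urn functions this property determines the support of the limit law exactly. As applications, we obtain convergence of the Crimaldi–Louis–Minelli model for every increasing reinforcement rule on every strongly connected network, the exact synchronization threshold in its symmetric logit and majority cases, and convergence to a single point for stochastic fictitious play in strictly supermodular games.

## 1. Introduction

Fix $N\ge2$. Inequalities, suprema and lower and upper limits of vectors are taken coordinatewise. We write $x\ll y$ if $x_h<y_h$ for all $h$, and $|x|=\max_h|x_h|$. A scalar also denotes the corresponding constant vector.

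Given a Borel *urn function* $p:[0,1]^N\to[0,1]^N$ and $X_0\in[0,1]^N$, consider
$$X_{n+1}=(1-\gamma_n)X_n+\gamma_nI_{n+1},\qquad I_{n+1,h}=\mathbf 1\{U_{n+1,h}\le p_h(X_n)\}.$$
The steps $\gamma_n\in(0,1]$ are deterministic, and $(n+1)\gamma_n$ is bounded away from $0$ and $\infty$.

The coordinates are partitioned into groups. At each step each group receives a fresh independent uniform variable on $[0,1]$, which serves as $U_{n+1,h}$ for all its members. Singleton groups give the usual model of conditionally independent urns. Larger groups encode agents with more than two actions.

The basic questions are whether $X_n$ converges, which limits occur, and when the system *synchronizes*, meaning that all coordinates have the same limit.

### Previous results

For a single urn, Hill, Lane and Sudderth [HLS] proved convergence for every continuous urn function and for many discontinuous ones. They also related the possible limits to stability. Pemantle [P91] treated equilibria that are stable from one side only.

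In higher dimension the following is known.

* Linear reinforcement on networks is described by Aletti, Crimaldi and Ghiglietti [ACG].
* Crimaldi, Louis and Minelli [CLM] studied
$$p_h(x)=\frac\alpha N\sum_i x_i+\beta q+(1-\alpha-\beta)f(x_h),\tag{1}$$
with $f$ strictly increasing and $C^1$. Using the gradient structure of (1), they proved convergence when the equilibria are finite in number. They gave sufficient conditions for synchronization and mentioned discontinuous $f$ as a possible extension.
* The strongest general result I know for monotone systems is due to Benaïm and Faure [BF], following [B00]. For a smooth, cooperative, irreducible drift and uniformly nondegenerate martingale noise, the limit set is almost surely an ordered *arc* of equilibria that are not linearly unstable. They obtain convergence to a point when the drift is real analytic. Related results on stationary measures of diffusions are in [JSW].
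* The theorems on avoidance of saddle points in [P90, RT] require differentiability and a linearly unstable direction. For discontinuous drifts, the theory of differential inclusions [BHS] shows that the limit set is chain transitive, which does not imply convergence.

### New results

Our only structural assumption is:

**(M)** There is an irreducible nonnegative matrix $A$ such that $p(y)-p(x)\ge A(y-x)$ whenever $x\le y$.

Under (M), the equation $\dot x=p(x)-x$ can have periodic orbits, continua of equilibria and non-unique solutions.

Extend $p$ to $\mathbb R^N$ by $p(x)=p(\hat x)+A(x-\hat x)$, where $\hat x$ is the Euclidean projection of $x$ onto the cube. This preserves (M). Put $p_\pm(z)=\lim_{\varepsilon\downarrow0}p(z\pm\varepsilon)$.

Call $z$ a *subequilibrium* if $p_+(z)\ge z$, a *superequilibrium* if $p_-(z)\le z$, and an *equilibrium* if it is both. For continuous $p$, equilibria are the fixed points.

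A point $z$ is *stable from below* if it is a limit of subequilibria $z'\ll z$. It is *stable from above* if it is a limit of superequilibria $z'\gg z$. An equilibrium in the cube is *semistable* if it has at least one of these two properties.

**Theorem A.** *Under (M), $X_n$ converges almost surely, and its limit is almost surely a semistable equilibrium.*

To my knowledge, both assertions are new in this generality even for $p\in C^\infty$.

**Theorem B.** *Assume also that $p$ is $C^1$, that $0\ll p\ll1$ on the cube, and that the groups are singletons. Then the support of the law of $\lim X_n$ is exactly the closure of the set of semistable equilibria. In particular, the system synchronizes almost surely if and only if every semistable equilibrium lies on the diagonal.*

Theorem B can locate phase transitions exactly. Consider (1) with singleton groups, $\alpha>0$, $\beta\ge0$, $\alpha+\beta<1$, and either $\beta=0$ or $q=\frac12$. Let $f$ be one of the two symmetric sigmoid rules of [CLM], the logit rule or the majority rule:
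$$f(x)=\frac1{1+e^{-\theta(x-1/2)}}\quad(\theta>0),\qquad f(x)=1-\theta+(2\theta-1)(3x^2-2x^3)\quad(\tfrac12<\theta<1).$$
Put
$$\chi=(1-\alpha-\beta)f'(\tfrac12),\qquad G(u)=u-(1-\alpha-\beta)\bigl(2f(\tfrac{1+u}2)-1\bigr).$$
Set $\Gamma=0$ if $\chi\le1$. Otherwise set $\Gamma=G'(u_*)$, where $u_*$ is the positive zero of $G$.

**Theorem C.** *If $\alpha\ge\Gamma$, the system synchronizes almost surely for every $N$. If $\alpha<\Gamma$, it fails to synchronize with positive probability for every even $N$ and every sufficiently large $N$.*

For the majority rule, $\alpha\ge\Gamma$ means $\chi\le1+\alpha/2$. The sufficient condition in [CLM] is $\chi\le1$. Xia [X] recently determined the threshold in a different model with two urns.

### Two applications of Theorem A

**Networks.** Let $W$ be any irreducible stochastic matrix, let $\alpha>0$, $\beta\ge0$, $\alpha+\beta\le1$, and let
$$p_h(x)=\alpha(Wx)_h+\beta q_h+(1-\alpha-\beta)f_h(x),$$
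with $q_h\in[0,1]$ and arbitrary nondecreasing Borel functions $f_h:[0,1]^N\to[0,1]$. Then (M) holds with $A=\alpha W$, so the system converges. This covers (1) for every nondecreasing $f$, as well as heterogeneous threshold rules on directed networks.

**Stochastic fictitious play.** Take a finite strictly supermodular game with payoff perturbations as in Hofbauer and Sandholm [HS]. For each non-minimal action $a$ of player $i$, let $x_{i,a}$ be the frequency with which $i$ has played at least $a$. Use one group per player.

On the compact convex state space, the perturbed best response $p$ is $C^1$, does not depend on a player's own coordinates, and has positive derivatives in the opponents' coordinates [HS]. So (M) holds there. Extend $p$ to the cube by $p(\tilde x)+A(x-\tilde x)$, where $\tilde x_{i,a}=\min_{b\le a}x_{i,b}$. Theorem A gives almost sure convergence to a single perturbed equilibrium, without analyticity.

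### The hypotheses

Irreducibility cannot be dropped. If $\gamma_n=1/(n+1)$ and $p(x)=(\frac12,\mathbf 1\{x_1>\frac12\})$, then $X_{n,2}$ is, up to $O(1/n)$, the fraction of time a simple random walk has been positive. By the arcsine law and the Hewitt–Savage law, it almost surely does not converge.

Without monotonicity, the process can approach an attracting cycle [B99]. Without smoothness, a semistable equilibrium can have probability zero already for one urn [P91]. Unlike [BF], we treat urn noise rather than general martingale noise.

### The method

We couple the process with a slightly favoured copy whose law has a density bounded in $L^2$. We show that the favoured copy comes to dominate a whole time window of the original trajectory, and that this window widens until it has fixed macroscopic length. The main tool is a Harnack inequality for windows (Lemma 3), which replaces linearization.

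Comparing a monotone trajectory with its time shifts goes back to Hirsch [H], and Lemma 2 is a noisy form of his convergence criterion. The use of Lévy's zero–one law follows [P90]. Monotone couplings of urns appear in [HLS], and Tarrès [T] used a biased monotone coupling to exclude unstable behaviour of reinforced walks.

## 2. Paths and comparison

Put $F(x)=p(x)-x$. By (M),
$$F(y)-F(x)\ge(A-\mathrm{Id})(y-x)\quad\text{for }x\le y.$$
The row sums of $A$ lie in $(0,1]$. Condition (M) is invariant under the reflection $x\mapsto1-x$, so each deterministic statement below has a mirror image. Until the end of Section 4, constants $C$ depend only on $A$ and $(\gamma_n)$.

A *step function* is right-continuous and piecewise constant, with finitely many jumps on bounded intervals. A *path* is a step function $x$ together with a *noise* $\xi$ such that $x-\xi$ is continuous and piecewise linear with derivative $F(x)$. For $\nu>0$, it is a *$\nu$-path* if $|\xi|\le\nu$. Since $F$ has linear growth, the Euler scheme provides a $\nu$-path from any starting point on any bounded interval.

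Let $\tau_n=\sum_{k<n}\gamma_k$. For $t\in[\tau_n,\tau_{n+1})$, put $n(t)=n$ and $\eta(t)=(n+1)^{-1/2}$. For some $\kappa\in(0,1]$,
$$\gamma_{n(t)}\asymp\eta(t)^2,\qquad \eta(t)\le C\eta(t+1),\qquad \eta(t+s)\le Ce^{-2\kappa s}\eta(t).\tag{2}$$
The function $x(t)=X_{n(t)}$ is a path, with noise
$$\xi(t)=-\sum_{k\ge n(t)}\gamma_k\bigl(I_{k+1}-p(X_k)\bigr)-(t-\tau_{n(t)})F(x(t)).\tag{3}$$

For any path on $[0,\infty)$, put $\nu_x(t)=\eta(t)+\sup_{s\ge t}|\xi(s)|$. Call the path *admissible* if it stays in the cube and $\nu_x(t)=O(e^{-\kappa t})$. With $\mathcal F_n=\sigma(X_0,U_1,\dots,U_n)$, Doob's inequality gives
$$E[\nu_x(t)^2\mid\mathcal F_{n(t)}]\le C\eta(t)^2.\tag{4}$$
So the urn path is almost surely admissible.

If an admissible path converges to $Z$, then $Z$ is an equilibrium. Otherwise some $F_h(x(t))$ would eventually have a fixed sign and be bounded away from zero, and $x-\xi$ would be unbounded.

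Let $b\ge0$ be a scalar step function. A step function $w$ is a *$\nu$-gap with source $b$* if there is a continuous piecewise linear $v$ such that
$$|w_h-v_h|\le\nu+\tfrac12|w_h|\ \text{ for all }h,\qquad \dot v\ge(A-\mathrm{Id})w+b\ \text{ a.e. on }\{w\gg0\}.$$
The source is $0$ unless stated otherwise. The difference of two $\nu$-paths is a $2\nu$-gap. If $x$ is a $\nu$-path and $z$ is a subequilibrium, then $x-z$ is a $\nu$-gap, because $p(x)\ge p_+(z)+A(x-z)$ when $x\gg z$.

Let $B=\frac23A-2\,\mathrm{Id}$, and let $c$ be one quarter of the smallest entry of $e^B$. Irreducibility gives $0<c<\frac14$.

**Lemma 1 (comparison).** *Let $w$ be a $\nu$-gap with source $b$ on $[0,S]$, where $S\ge1$, and suppose $w(0)\ge32e^{2S}\nu$. Then*
$$w(s)\ge\tfrac14e^{-2s}w(0)\quad(0\le s\le S),\qquad w(1)\ge c|w(0)|+\tfrac14\inf_{[0,1]}b.$$

*Proof.* While $w\gg0$, we have $\frac23(v-\nu)\le w\le2(v+\nu)$, and hence $\dot v\ge Bv-\frac83\nu+b$. The matrix $e^{Bs}$ dominates $e^{-2s}\mathrm{Id}$ entrywise and has row sums at most $e^{-4s/3}$. Therefore, up to and including the first time at which $w\gg0$ fails,
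$$v(s)-\nu\ \ge\ \tfrac12e^{Bs}w(0)-4\nu+\int_0^se^{-2(s-u)}b(u)\,du\ \ge\ \tfrac38e^{Bs}w(0)+\int_0^se^{-2(s-u)}b(u)\,du.$$
But $v_h>\nu$ forces $w_h>0$, so there is no such time. Multiplying by $\frac23$ gives both claims. ∎

Put $R_S=64e^{3S+2}$.

**Lemma 2 (ratchet).** *Let $y$ be a $\nu$-path on $[0,S+1]$ with $y(\sigma)\ge y(0)+R_S\nu$ for some $\sigma\in(0,S]$. There is a subequilibrium $z\ge y(0)$ with the following property. Every $\nu$-path $x$ on a half-line that starts at a point $\ge y(0)+R_S\nu$ satisfies*
$$\liminf x\ge y(0)+R_S\nu\qquad\text{and}\qquad\liminf x\gg z.$$

*Proof.* Let $\mathcal T=\{t:x(t)\ge y(0)+R_S\nu\}$. For $t\in\mathcal T$, Lemma 1 gives
$$x(t+u)\ge y(u)+\tfrac14e^{-2u}R_S\nu\qquad(0\le u\le S+1).$$
The step function $y$ is constant on some interval $[\sigma,\sigma+\varepsilon]$. Thus $\mathcal T+[\sigma,\sigma+\varepsilon]\subset\mathcal T$, so $\mathcal T$ contains a half-line. This proves the first inequality, and also
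$$\liminf x\ge\sup_{[0,\sigma]}y+16e^{S}\nu.\tag{5}$$

Let $Y$ be $y$ minus its noise. Define
$$\varphi(u)=2\nu(e^{\sigma-u}-1),\qquad z_h=\nu+\max_{[0,\sigma]}(Y_h+\varphi).$$
Then $\sup_{[0,\sigma]}y\le z\le\sup_{[0,\sigma]}y+2e^S\nu$, so (5) gives $\liminf x\gg z$.

Since $Y_h(\sigma)-Y_h(0)>\varphi(0)$, the maximum defining $z_h$ is attained at some $u>0$. The left derivative there is nonnegative, so $F_h(y(u-))\ge\varphi(u)+2\nu$. Hence
$$p_h(z)\ge p_h(y(u-))\ge y_h(u-)+\varphi(u)+2\nu\ge z_h.$$
Thus $z$ is a subequilibrium. ∎

Fix the constants
$$c_1=c^2/2,\qquad\lambda=c_1/4,\qquad L=32e^2/c,$$
and an even integer $T\ge4$ such that
$$\frac{2N}{c_1T}\le\lambda,\qquad e^{-\kappa T}\le\frac\lambda2.\tag{6}$$
Put $R=R_{4T}$.

An admissible path has a *rising pair at $u$* if $x(u+\sigma)\ge x(u)+R\nu_x(u)$ for some $\sigma\in(0,4T]$. *Falling pairs* are the mirror image, and both kinds are called *ordered pairs*. By Lemma 2,
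$$\begin{aligned}&\text{a rising pair at $u$ gives a subequilibrium $z$ with }x(u)\le z\ll\liminf x;\\&\text{a falling pair at $u$ gives a superequilibrium $z$ with }\limsup x\ll z\le x(u).\end{aligned}\tag{7}$$

## 3. Dominating a time window

For step functions $x,y$, define
$$m_\delta(t)=\min_{0\le s\le\delta}\min_h\bigl(y_h(t)-x_h(t-s)\bigr),\qquad M_\delta(t)=\max_{0\le s\le\delta}\max_h\bigl(y_h(t)-x_h(t-s)\bigr).$$
Write $\operatorname{osc}_Jx=\sup_{u,u'\in J}|x(u)-x(u')|$. If $m_\delta(t)\ge0$, then $M_\delta(t)\ge\operatorname{osc}_{[t-\delta,t]}x$.

The pair $(x,y)$ is *$(\delta,\nu)$-regular on $[t,t']$* if:

* **(R1)** for every $s\in[0,\delta]$, the function $y(\cdot)-x(\cdot-s)$ is a $\nu$-gap on $[t,t']$;
* **(R2)** there are no $u,u'\in[t-\delta,t']$ with $|u-u'|\le\delta$ and $x(u')\ge x(u)+\nu$.

Regularity persists if we decrease $\delta$, increase $\nu$, or shrink the interval.

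**Lemma 3 (Harnack inequality for windows).** *If $(x,y)$ is $(\delta,\nu)$-regular on $[t,t+2]$ and $m_\delta(t)\ge L\nu$, then*
$$m_\delta(t+2)\ge c_1M_\delta(t).$$

*Proof.* Let $M=M_\delta(t)$ be attained at the shift $s_1$. Lemma 1 gives $m_\delta(t+1)\ge32e^2\nu$ and $y(t+1)\ge x(t+1-s_1)+cM$.

Fix $s\in[0,\delta]$. By (R2), some coordinate satisfies $x_h(t+1-s)<x_h(t+1-s_1)+\nu$. Thus
$$|y(t+1)-x(t+1-s)|\ge cM-\nu\ge cM/2.$$
Apply Lemma 1 on $[t+1,t+2]$ with the shift $s$. ∎

Put $c_2=e^{-8T}/8$, $k=\lceil2N/(cc_1c_2)\rceil$ and $L_1=4e^{8T}L$.

**Lemma 4 (widening).** *Let $0<\delta\le4T$. Suppose $(x,y)$ is $(\delta,\nu)$-regular on $[t,t+4T]$ and $D=m_\delta(t)\ge L_1\nu$. Then, for some $t'\in[t,t+4T]$,*
$$m_\delta(t')\ge2D/c\qquad\text{or}\qquad m_{(1+1/k)\delta}(t')\ge c_2D.$$

*Proof.* Let $r=\operatorname{osc}_{[t-\delta,t]}x$. If $r\ge2D/(cc_1)$, Lemma 3 gives the first alternative.

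Otherwise put $V(u)=\sup_{[u,t]}x$. The sum of its coordinates decreases by at most $Nr$ on $[t-\delta,t]$. Dividing this interval into $k$ equal parts, we find $u\in[t-\delta+\delta/k,t]$ with
$$V(u-\delta/k)\le V(u)+Nr/k\le V(u)+c_2D.$$
At time $t'=u+\delta\ge t$, Lemma 1 gives
$$y(t')\ge\sup_{[u,t']}x+2c_2D\ge\sup_{[u-\delta/k,t']}x+c_2D.$$
This is the second alternative. ∎

The next lemma says that a path without ordered pairs either slows down geometrically or creates a barrier for every path above it. Put $C_1=(2L+R_2)/c_1$.

**Lemma 5 (deceleration).** *Let $x$ be admissible, with no ordered pair at any time in $[t-2T,t+2]$, and let $\nu\ge R\nu_x(t-2T)$. Suppose*
$$\operatorname{osc}_{[t-T,t]}x>\lambda\operatorname{osc}_{[t-2T,t-T]}x+C_1\nu.\tag{8}$$
*Then there is a subequilibrium $z\ge x(t)$ such that $\liminf x'\gg z$ for every $\nu$-path $x'$ on a half-line that starts at a point $\ge\sup_{[t-2T,t]}x+C_1\nu$.*

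*Proof.* Let $r_1$ and $r_0$ be the oscillations on the left and right of (8). Put $V(u)=\sup_{[u,t]}x$. Each coordinate of $V$ decreases by at most $r_0$ on $[t-2T,t-T]$. Hence some $u\in[t-2T,t-T-2]$ satisfies
$$V(u)\le V(u+2)+2Nr_0/T.$$

Take a $\nu$-path $y$ on $[t,t+3]$ with $y(t)=V(u)+2L\nu$. Then $(x,y)$ is $(t-u,2\nu)$-regular on $[t,t+2]$. By Lemma 3, (6) and (8),
$$y(t+2)\ge V(u+2)+c_1r_1\ge y(t)+c_1r_1-2Nr_0/T-2L\nu\ge y(t)+R_2\nu.$$
Apply Lemma 2 to $y(t+\cdot)$. ∎

We can now prove the deterministic half of Theorem A.

**Proposition 6.** *If $x$ is admissible and $\ell=\liminf x$ is stable from below, then $x(t)\to\ell$.*

*Proof.* Put $d(t)=|x(t)-\ell|$, and suppose that $d^*=\limsup d=|\limsup x-\ell|$ is positive.

For each subequilibrium $z\ll\ell$, Lemma 1 gives $x(t+1)\ge z+c|x(t)-z|$ for large $t$. Letting $z\to\ell$ yields
$$x(t+1)\ge\ell+c\,d(t)-o(1).\tag{9}$$
It follows that $\liminf d=0$, and that $x(t)\ge\ell+cd^*/2$ at arbitrarily late times.

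Moreover, for each fixed $S$,
$$\sup_{0\le s\le S}d(t+s)\le d(t)/c+o(1).\tag{10}$$
Indeed, if (10) failed, then (9) would give a fixed $g>0$ such that $x(t+s+1)\ge x(t)+g$ for arbitrarily large $t$ and some $s\le S$. Lemma 2, with $\nu=g/R_{S+1}$, would then give $\ell\ge x(t)+g$ at these times. This is impossible.

Fix $\varepsilon>0$ such that $H=4\varepsilon/c^2<cd^*/2$. The jumps of $x$ tend to zero, so there are arbitrarily late intervals $[u,u']$ with
$$d(u)\le2\varepsilon,\qquad\varepsilon\le d\le H\text{ on }[u,u'),\qquad d(u')>H.$$
By (7), a rising pair at $t$ forces $d(t)=o(1)$, and a falling pair forces $d(t)\ge d^*$. So there is no ordered pair at any time in $[u,u')$ when $u$ is large.

Put $u_j=u+jT$ and $r_j=\operatorname{osc}_{[u_{j-1},u_j]}x$. Let $J$ be the largest $j\ge0$ with $u_j+2<u'$, or $0$ if there is none. We claim that
$$r_j\le\lambda r_{j-1}+C_1R\nu_x(u_{j-2})\qquad(2\le j\le J).$$
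If not, apply Lemma 5 at $u_j$, taking for $x'$ a later tail of $x$ that starts above $\ell+cd^*/2$. It gives $x(u_j)\le\ell$. For large $u$ this contradicts $d(u_j)\ge\varepsilon$.

Fix $i\ge1$ with $2\lambda^i\le\varepsilon$. Since $r_1\le1$ and $\nu_x$ decays exponentially, $\sum_{i<j\le J}r_j\le\varepsilon+o(1)$ as $u\to\infty$. Using (10) for the first $i$ blocks, we get $d(u_J)\le3\varepsilon/c+o(1)$. Finally, $u'-u_J\le T+2$, so (10) gives
$$d(u')\le3\varepsilon/c^2+o(1)<H,$$
a contradiction. ∎

## 4. Proof of Theorem A

By Proposition 6 and its mirror image, it suffices to prove the following.

**Proposition 7.** *Almost surely, $\liminf X_n$ is stable from below or $\limsup X_n$ is stable from above.*

Suppose that, with positive probability, neither holds.

### Step 1. A nearly certain bad event

Write $\ell=\liminf x$ and $\bar\ell=\limsup x$. Every constant vector $-\varepsilon\ll0$ is a subequilibrium, so $0$ is stable from below. Lemma 1 also gives $x(t+1)+\varepsilon\ge c|x(t)|$ for large $t$, so either $\ell=0$ or $\ell\gg0$. Together with the mirror statements, this shows that $0\ll\ell\le\bar\ell\ll1$ on our event.

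A countable decomposition now gives $\varepsilon>0$, a time $u_0$, and sets $\Lambda,\bar\Lambda$ of diameter at most $\varepsilon$, such that the set $\mathcal B$ of admissible trajectories with the following properties has positive probability.

* **(B1)** $\ell\in\Lambda$ and $\bar\ell\in\bar\Lambda$.
* **(B2)** There is no subequilibrium $z$ with $\ell-2\varepsilon\ll z\ll\ell$, and no superequilibrium $z$ with $\bar\ell\ll z\ll\bar\ell+2\varepsilon$.
* **(B3)** From time $u_0$ on, the path stays in $[\varepsilon,1-\varepsilon]^N$ and has no ordered pair.

Here we used that (B2) and (7) exclude all sufficiently late ordered pairs. Membership in $\mathcal B$ is a property of the trajectory alone, with noise computed by (3).

By Lévy's zero–one law, for every $\varepsilon_1>0$ there are arbitrarily large $n_0$ and histories $(X_0,\dots,X_{n_0})$ given which $\mathcal B$ has probability at least $1-\varepsilon_1$. Condition on such a history, and put $t_0=\tau_{n_0}\ge u_0$.

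We will use two large constants $K,K'$, depending only on $A$ and $(\gamma_n)$. They are chosen first. Then $\varepsilon_1$ is chosen small, and finally $n_0$ is chosen large.

### Step 2. The favoured copy

Choose $Q\ge1$, and then $a\in(0,\kappa]$, such that
$$cc_2(1+1/k)^Q\ge2,\qquad e^{a(Q+1)(4T+1)}\le2.\tag{11}$$
Define
$$\omega(t)=e^{-a|t-t_*|},\qquad\rho(t)=K\eta(t)\omega(t)^{1/4},$$
where $t_*>t_0$ is determined by $\omega(t_0)=\eta(t_0)^{4/3}$. For large $n_0$ we have $t_*>t_0+4T$. On $[t_0,t_*]$,
$$\eta\le\omega^{3/4},\qquad\eta^2\le\omega,\qquad\eta^2\le\rho/K.\tag{12}$$
The functions $\eta,\omega,\rho$ change by bounded factors over intervals of bounded length.

Let $X'$ have the same history as $X$ up to $n_0$. Afterwards, use the same uniform variables but set
$$I'_{n+1,h}=\mathbf 1\{U_{n+1,h}\le p_h(X'_n)+b_n\}.$$
Here $b_n=K'\rho(\tau_n)$ if $\tau_n\le t_*+1$ and $X'_n\in[\varepsilon,1-\varepsilon]^N$, and $b_n=0$ otherwise. Monotonicity gives $X'_n\ge X_n$ and $J_{n+1}:=I'_{n+1}-I_{n+1}\in\{0,1\}^N$.

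On $[\varepsilon,1-\varepsilon]^N$, (M) gives $\varepsilon/C\le p\le1-\varepsilon/C$. In particular, $p(X'_n)+b_n\le1$ for large $n_0$. Within a group, adding $b_n$ changes only the probabilities of the outcomes "all ones" and "all zeros", by $\pm b_n$. So the one-step likelihood ratio has conditional second moment at most $(1+Cb_n^2/\varepsilon)^N$. Also
$$\sum_{n\ge n_0}(K'\rho(\tau_n))^2\le C(KK')^2\int_{\mathbb R}\omega^{1/2}\le C(KK')^2.$$
Put $y(t)=X'_{n(t)}$. The Cauchy–Schwarz inequality gives, uniformly in $n_0$,
$$P(y\notin\mathcal B)\le\sqrt{\varepsilon_1}\,\exp\bigl(C(KK')^2/\varepsilon\bigr).$$
We choose $\varepsilon_1$ so that $P(x\in\mathcal B,\ y\in\mathcal B)>\frac12$.

Put $b(t)=b_{n(t)}$. Define $\xi'$ as in (3), using $X'$, $I'$ and the mean $p(X'_n)+b_n$. Then $y-\xi'$ has derivative $F(y)+b$. Let $\nu'(t)=\eta(t)+\sup_{s\ge t}|\xi'(s)|$, which also satisfies (4). On $[t_*+2,\infty)$ we have $b=0$ and $\nu'=\nu_y$.

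### Step 3. Noise bounds

Let $j$ range over $t_0+\{0,1,2,\dots\}$. For $j\le t_*$ and $u\in[j,j+10T]$, put
$$\Sigma^j(u)=\sum_{n(j)\le n<n(u)}\gamma_nJ_{n+1},\qquad\Pi^j(u)=\sum_{n(j)\le n<n(u)}\gamma_nE[J_{n+1}\mid\mathcal F_n].$$
Since $X'_{n+1}-X_{n+1}=(1-\gamma_n)(X'_n-X_n)+\gamma_nJ_{n+1}$ and $\gamma_n\le\frac12$ for $n\ge n_0$,
$$\Sigma^j(u)\le C_0\bigl(y(u)-x(u)\bigr),\qquad C_0=e^{20T+2}.\tag{13}$$
Put $\mu_j=\eta(j)\omega(j)^{-3/4}/(4C_0)\le\frac14$, and consider these events.

* **(E1)** For all $j$, both $\nu_x(j)$ and $\nu'(j)$ are at most $K\eta(j)\omega(j)^{-1/2}$.
* **(E2)** For all $j\le t_*$, we have $|\xi(u)-\xi(u')|\le\rho(j)$ whenever $u,u'\in[j,j+10T]$ and $|u-u'|\le\omega(j)$.
* **(E3)** For all $j\le t_*$ and all $h$, we have $|\Sigma^j_h-\Pi^j_h|\le\rho(j)+\mu_j\Pi^j_h$ on $[j,j+10T]$.

By (4), condition (E1) fails at $j$ with probability at most $C\omega(j)/K^2$.

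For (E2), cover the block by $C/\omega(j)$ overlapping intervals of length $2\omega(j)$. By (12), on each of them the sum of the $\gamma_n^2$ is at most $C\eta(j)^2\omega(j)$, and the last term of (3) is at most $C\rho(j)/K$. For large $K$, the maximal Azuma inequality bounds the failure probability at $j$ by
$$C\omega(j)^{-1}\exp\bigl(-K^2\omega(j)^{-1/2}/C\bigr).$$

For (E3), put $\bar\gamma=\max_{n\ge n(j)}\gamma_n\le C\eta(j)^2$. A Bernoulli variable $J$ satisfies $Ee^{s(J-EJ)}\le e^{s^2EJ}$ for $|s|\le1$. Hence
$$\exp\Bigl(\bar\gamma^{-1}\bigl[\pm\mu_j(\Sigma_h^j-\Pi_h^j)-\mu_j^2\Pi_h^j\bigr]\Bigr)$$
are supermartingales. The failure probability at $j$ is therefore at most
$$2Ne^{-\mu_j\rho(j)/\bar\gamma}\le2N\exp\bigl(-K\omega(j)^{-1/2}/C\bigr).$$

The numbers $\omega(j)$ decay geometrically away from $t_*$. We can thus choose $K$, independently of $K'$ and $n_0$, so that all these failure probabilities sum to less than $\frac12$.

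**Fix an outcome on which (E1)–(E3) hold and $x,y\in\mathcal B$.** The rest of the argument is deterministic.

### Step 4. Regularity

For a large constant $C_2$, independent of $K$ and $K'$, put
$$\Delta(t)=4T\omega(t\wedge t_*),\qquad \nu(t)=C_2\,\rho(t\wedge t_*)\,e^{-\kappa(t-t_*)^+}.$$

*Claim. For $t\ge t_0+4T$, the pair $(x,y)$ is $(\Delta(t),\nu(t))$-regular on $[t,t+4T+1]$, and the gaps in (R1) have source $b$.*

For $t\ge t_*$, conditions (E1), (2) and $a\le\kappa$ give
$$\nu(t)\ge R\max\{\nu_x(t-4T),\nu'(t-4T)\}.\tag{14}$$
This implies (R1). Together with (B3), it also implies (R2).

Now let $t<t_*$, and choose $j$ with $j\le t-4T<j+1$. All times used below lie in $[j,j+10T]$. Write $\eta,\omega,\rho$ for their values at $j$. For lags $s\le\Delta(t)$, condition (E2) and the bound $|F|\le1$ on the cube give
$$|\xi(u)-\xi(u-s)|\le C\rho,\qquad|x(u)-x(u-s)|\le C(\omega+\rho).\tag{15}$$

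*Proof of (R1).* Let $w(u)=y(u)-x(u-s)$. Take $v(u)=(y-\xi')(u)-(x-\xi)(u-s)$ plus a constant vector. The required differential inequality follows from (M). For a suitable constant vector,
$$w(u)-v(u)=(\Sigma^j-\Pi^j)(u)+\xi(u)-\xi(u-s)+O(\eta^2).$$
By (E3), (13), (15) and (12),
$$|\Sigma^j_h-\Pi^j_h|\le2\rho+2\mu_j\Sigma^j_h\le2\rho+\tfrac12\eta\omega^{-3/4}\bigl(|w_h|+C\omega+C\rho\bigr)\le C\rho+\tfrac12|w_h|.$$
Thus $w$ is a $C\rho$-gap with source $b$.

*Proof of (R2).* Suppose $x(u+\sigma)\ge x(u)+\nu(t)$ with $0<\sigma\le\Delta(t)$. The falling case is symmetric. By (15), $x(\cdot+\sigma)-x(\cdot)$ is a $C\rho$-gap on $[u,u+1]$. For large $C_2$, Lemma 1 shows that it stays above $\nu(t)/30$ there. Telescoping over $i=\lceil1/\sigma\rceil$ steps gives
$$x(u+i\sigma)-x(u)\ge\frac{\nu(t)}{30\Delta(t)}\ge\frac{C_2\rho}{C\omega}.$$
By (E1), $\nu_x(u)\le C\rho/\omega$. Since $i\sigma\le4T$, for large $C_2$ this is a rising pair, contrary to (B3). The claim is proved.

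### Step 5. Widening the window

Put $L_2=L_1/c^2$. For $t\ge t_0+4T$, call $(t,\delta)$ *good* if
$$0<\delta\le\Delta(t)\qquad\text{and}\qquad\delta^Qm_\delta(t)\ge L_2\,\nu(t)\Delta(t)^Q.$$

First, $(t,\Delta(t))$ is good at $t=t_0+4T$. Indeed, $E[J_{n+1}\mid\mathcal F_n]\ge b_n$, so (B3), (E3) and (13) give
$$y(t)-x(t)\ge C_0^{-1}\bigl(\tfrac12\Pi^{t_0}(t)-\rho(t_0)\bigr)\ge(K'/C-1)\rho(t_0).$$
Since $\omega(t_0)=\rho(t_0)/K$, (15) bounds the oscillation of $x$ on the window by $C\rho(t_0)$. Goodness follows for large $K'$.

Now let $(t,\delta)$ be good, with $t<t_*$ or $\delta<2T$. By Lemma 1,
$$D:=m_\delta(t+1)\ge c\,m_\delta(t)\ge L_1\nu(t).$$
If $t<t_*$, the source term also gives $D\ge K'\rho(t)/C$.

Apply Lemma 4 at time $t+1$. By (11), we obtain $t'\in[t+1,t+4T+1]$ and $\delta'\in\{\delta,(1+1/k)\delta\}$ with
$$(\delta')^Qm_{\delta'}(t')\ge2\delta^Qm_\delta(t).\tag{16}$$
Also by (11), the function $\nu\Delta^Q$ at most doubles between $t$ and $t'$. So $(t',\delta')$ is good unless $\delta'>\Delta(t')$.

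This exception can occur only in the second alternative of Lemma 4, and only when $t<t_*$. In that case, for large $K'$,
$$m_{\Delta(t')}(t')\ge c_2D\ge K'\rho(t)/C\ge L_2\nu(t'),$$
so $(t',\Delta(t'))$ is good.

Iterate this construction. Time increases by at least one at each step. After $t_*$ the exception does not occur, and (16) cannot hold indefinitely because $\delta^Qm_\delta\le(4T)^Q$. We therefore reach a good pair with $t\ge t_*$ and $\delta\ge2T$.

Put $s_0=t+2$ and $m=m_{2T}$. Two applications of Lemma 1 give
$$s_0\ge t_*+2,\qquad m(s_0)\ge L_1\nu(s_0).$$

### Step 6. The contradiction

Let $s_i=s_0+iT$. We show that the margin $m$ decays slowly, whereas both paths converge quickly.

Suppose $m(s_i)\ge L_1\nu(s_i)$. The path $y$ has no falling pair at $s_i$. By (14), some coordinate therefore satisfies
$$y_h(s_{i+1}-2)>y_h(s_i)-\nu(s_i)\ge x_h(s_i)+\tfrac12m(s_i).$$
Thus $M_{2T}(s_{i+1}-2)\ge m(s_i)/2$. Lemma 1 gives $m(s_{i+1}-2)\ge L\nu(s_i)$, so Lemma 3 yields $m(s_{i+1})\ge2\lambda m(s_i)$. By (6) and induction,
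$$m(s_i)\ge(2\lambda)^im(s_0),\qquad\nu(s_i)\le(\lambda/2)^i\nu(s_0).\tag{17}$$

For large $i$ we have $m(s_i)\ge C_1\nu(s_i)$. Suppose (8) held for $x$ at such a time $s_i$, with $\nu=\nu(s_i)$. Lemma 5, applied with $x'=y|_{[s_i,\infty)}$, would give a subequilibrium $z$ with
$$\liminf y-2\varepsilon\ll x(s_i)\le z\ll\liminf y.$$
The first inequality holds for large $i$ by (B1). This contradicts (B2) for $y$.

Hence $r_i=\operatorname{osc}_{[s_{i-1},s_i]}x$ satisfies $r_i\le\lambda r_{i-1}+O((\lambda/2)^i)$. It follows that $x$ converges to a point $Z$, and
$$\sup_{t\ge s_i}|x(t)-Z|=O(\lambda^i).$$

By Lemma 1 and (17), $y-x$ is at least a fixed positive multiple of $(2\lambda)^i$ on $[s_{i-2},s_i]$. Thus, for large $i$,
$$x(s_i)\le\inf_{[s_{i-2},s_i]}y-C_1\nu(s_i).$$
Suppose (8) held for $y$ at $s_i$. The mirror image of Lemma 5, applied with $x'=x|_{[s_i,\infty)}$, would give a superequilibrium $z$ with
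$$Z\ll z\le y(s_i)\ll Z+2\varepsilon,$$
again using (B1) for large $i$. This contradicts (B2) for $x$. So $y$ also converges, to a point $Z'$, at rate $O(\lambda^i)$.

Finally, for large $i$,
$$Z'-Z\ge(2\lambda)^im(s_0)-O(\lambda^i)\gg0.$$
The limit $Z'$ is an equilibrium, hence a superequilibrium, and (B1) gives $Z\ll Z'\le Z+\varepsilon$. This contradicts (B2). Proposition 7 and Theorem A follow. ∎

## 5. Proof of Theorem B

Theorem A gives one inclusion. For the other, let $z$ be a semistable equilibrium. It is an interior fixed point, and by symmetry we may assume it is stable from above.

The matrix $\mathsf P=Dp(z)\ge A$ is irreducible. Let $\varrho$ be its Perron root and $v\gg0$ a corresponding right eigenvector. Take superequilibria $z^{(i)}\gg z$ tending to $z$. A limit point $u$ of $(z^{(i)}-z)/|z^{(i)}-z|$ is nonzero, nonnegative, and satisfies $\mathsf Pu\le u$. Pairing with the left Perron vector gives
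$$\varrho\le1.\tag{18}$$

We choose a box $[z^-,z^+]$ in an arbitrarily small neighbourhood of $z$, together with a matrix $\mathsf H$ and a number $\sigma\ge0$.

* If $\varrho<1$, take $z^\pm=z\pm\varepsilon v$ with $\varepsilon$ small. Then $F(z^-)\ge\sigma$ and $F(z^+)\le-\sigma$ for some $\sigma>0$. Put $\mathsf H=-\mathrm{Id}$.
* If $\varrho=1$, take $z^-=z$ and $z^+=z^{(i)}$, with $i$ so large that $Dp\ge(1-\kappa/2)\mathsf P$ on the box. Put $\mathsf H=(1-\kappa/2)\mathsf P-\mathrm{Id}$ and $\sigma=0$.

While $x$ is in the box, the functions $w=x-z^-$ and $w=z^+-x$ satisfy, with the respective signs,
$$\frac d{dt}(w\mp\xi)\ge\mathsf Hw+\sigma.\tag{19}$$

Every finite sequence of outcomes has positive probability. Since $\gamma_n\to0$ and $\sum\gamma_n=\infty$, we can steer each coordinate towards the centre of the box. Hence there is $\delta>0$ such that, for every large $t_0=\tau_{n_0}$, both functions satisfy $w(t_0)\ge\delta v$ with positive probability.

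Fix $\delta'>0$. By (2) and (4), for large $t_0$ the event
$$|\xi(t)|\le\delta'e^{-\kappa(t-t_0)}\quad\text{for all }t\ge t_0$$
has conditional probability at least $\frac12$ given $\mathcal F_{n_0}$. On these events, variation of constants in (19) gives, up to and including the first exit time,
$$w(t)\ge\min(\delta v,\sigma)-C'\delta'\quad(\varrho<1),\qquad w(t)\ge(\delta-C'\delta')e^{-\kappa(t-t_0)/2}v\quad(\varrho=1).$$
Here $C'$ does not depend on $t_0$ or $\delta'$. For small $\delta'$ these bounds are positive, so the path never exits.

Thus the limit lies in the box with positive probability, and $z$ belongs to the support. ∎

## 6. Proof of Theorem C

Use the coordinates $u_h=2x_h-1$, and let $\bar u$ be their average. Equilibria solve $G(u_h)=\alpha\bar u$ for all $h$, and superequilibria satisfy $G(u_h)\ge\alpha\bar u$. The Jacobian of the urn function is
$$\frac\alpha N\mathbf 1\mathbf 1^{\top}+\operatorname{diag}\bigl(1-G'(u_h)\bigr).\tag{20}$$
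The function $G$ is odd, with $G''>0$ on $(0,\infty)$, $G'(0)=1-\chi$ and $G(1)>0$. If $\chi\le1$, it is injective, so every equilibrium is diagonal and Theorem A gives synchronization.

Assume $\chi>1$. Let $\phi$ be the inverse of $G$ on the branch $\{u>0:G'(u)>0\}$. Then
$$\phi'(0)=1/\Gamma,\qquad\phi''<0,\qquad\phi'''=\frac{3(G'')^2-G'G'''}{(G')^5}\circ\phi>0.$$
We check the last inequality for both rules.

* For the majority rule, $G(u)=(1-\chi)u+\chi u^3/3$. The numerator is $10\chi^2u^2+2\chi(\chi-1)>0$. Here $\Gamma=2(\chi-1)$.
* For the logit rule, put $\zeta=\tanh^2(\theta u/4)$. Then $0<G'=1-\chi(1-\zeta)<\zeta$. The numerator has the sign of $6\chi(1-\zeta)\zeta-G'(1-3\zeta)$. This is clearly positive for $\zeta\ge\frac13$, and it exceeds $4\zeta-\zeta$ for $\zeta<\frac13$.

**Suppose $\alpha\ge\Gamma$.** For $s>0$ with $-s$ in the domain of $\phi$, strict convexity of $\phi'$ and integration give
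$$\frac{\phi'(s)+\phi'(-s)}2>\frac1\alpha,\qquad\frac{\phi(s)-\phi(-s)}2>\frac s\alpha.\tag{21}$$

Let $u$ be a non-diagonal semistable equilibrium. By (18), the Perron vector $v$ of (20) satisfies $G'(u_h)v_h\ge\alpha\bar v$. Therefore
$$G'(u_h)>0\text{ for all }h,\qquad\frac1N\sum_h\frac1{G'(u_h)}\le\frac1\alpha.\tag{22}$$
Put $s=\alpha\bar u$. By symmetry we may assume $s\ge0$. A fraction $\pi\in(0,1)$ of the coordinates equal $\phi(s)$, and the rest equal $-\phi(-s)$. Thus
$$\pi\phi(s)-(1-\pi)\phi(-s)=s/\alpha.\tag{23}$$

If $s>0$, then (21) and (23) give $\pi<\frac12$. Since $\phi'(-s)>\phi'(s)$, (21) then gives $\pi\phi'(s)+(1-\pi)\phi'(-s)>1/\alpha$. This contradicts (22).

If $s=0$, then $\pi=\frac12$. A nearby superequilibrium $u'\gg u$ would have $s'=\alpha\bar u'>0$ and
$$s'/\alpha=\bar u'\ge\tfrac12\bigl(\phi(s')-\phi(-s')\bigr),$$
contradicting (21). Nearby subequilibria $u'\ll u$ are excluded in the same way. So $u$ is not semistable.

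Hence all semistable equilibria are diagonal, and Theorem A gives synchronization. This includes the critical case $\alpha=\Gamma$, where the balanced non-diagonal equilibria are not linearly unstable.

**Suppose $\alpha<\Gamma$.** Equation (23) has the solution $(\pi,s)=(\frac12,0)$. Since $\phi'(0)\ne1/\alpha$, it has a solution $s$ near $0$ for every $\pi$ near $\frac12$. This gives a non-diagonal equilibrium for every even $N$ and every large $N$.

At this equilibrium, all row sums of (20) are close to $1+\alpha-\Gamma<1$, so it is stable from both sides. By Theorem B it lies in the support of the limit law. Synchronization therefore fails with positive probability. ∎
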